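# The Dolbeault blow-up formula from the blow-up of one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Rao–Yang–Yang blow-up formula for Dolbeault cohomology with values in a holomorphic vector bundle. We obtain their explicit isomorphism and do not assume compactness. The forms on the blow-up, modulo the forms pulled back from the base, make up a sheaf supported on the centre. Locally along the centre, we may therefore replace the normal polydisc by $\mathbb P^r$. The formula then reduces to the blow-up of one point of $\mathbb P^r$, where it is the dimension count $2r-(r+1)=r-1$.

## 1. Introduction

### 1.1. The theorem

Manifolds are second countable and need not be compact. For a holomorphic vector bundle $W$ on a complex manifold $M$, write
$$A(M,W)=\bigoplus_{p,q}A^{p,q}(M,W),\qquad H(M,W)=\bigoplus_{p,q}H^{p,q}(M,W)$$
for the $\bar\partial$-complex of smooth $W$-valued forms and for its cohomology. Pull-backs of $W$ are again denoted by $W$. We omit $W$ when it is the trivial line bundle.

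Let $X$ be a complex manifold of dimension $n$, let $Z\subset X$ be a closed complex submanifold of codimension $r\ge2$, and let $W$ be a holomorphic vector bundle on $X$. Consider the blow-up square
$$
\begin{array}{ccc}
E&\xrightarrow{\ j\ }&\tilde X\\
{\scriptstyle\varpi}\big\downarrow&&\big\downarrow{\scriptstyle\pi}\\
Z&\xrightarrow{\ \iota\ }&X
\end{array}
$$
in which $E=\mathbb P(N_{Z/X})$ is the bundle of normal lines. The statement involves two kinds of maps.

*Push-forward.* A $W$-valued form $\alpha$ on $\tilde X$ defines the current $\eta\mapsto\int_{\tilde X}\alpha\wedge\pi^*\eta$ on $X$, where $\eta$ is a compactly supported $W^*$-valued form. Currents also compute Dolbeault cohomology, so this gives a map $\pi_*:H^{p,q}(\tilde X,W)\to H^{p,q}(X,W)$. Since $\pi$ is biholomorphic outside sets of measure zero, $\int_{\tilde X}\pi^*\beta\wedge\pi^*\eta=\int_X\beta\wedge\eta$. Hence, as in Wells [W1],
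$$\pi_*\pi^*=\mathrm{id}.\tag{1}$$

*Coefficients.* Let $h=c_1(\mathcal O_E(1))\in H^{1,1}(E)$. By the projective bundle formula, proved in Lemma 2 below, each $\gamma\in H^{p,q}(E,W)$ has a unique expression
$$\gamma=\sum_{i=0}^{r-1}h^i\wedge\varpi^*\Pi_i(\gamma),\qquad \Pi_i(\gamma)\in H^{p-i,q-i}(Z,W).$$

**Theorem.** *For all $p,q$, the map*
$$\phi=(\pi_*,\ \Pi_1j^*,\dots,\Pi_{r-1}j^*):\ H^{p,q}(\tilde X,W)\longrightarrow H^{p,q}(X,W)\oplus\bigoplus_{i=1}^{r-1}H^{p-i,q-i}(Z,W)$$
*is an isomorphism.*

For compact $X$ this is the main theorem of Rao, Yang and Yang [RYY2, Theorem 1.2], with the same map $\phi$. The extension to noncompact $X$ is due to Meng [M2].

### 1.2. Earlier proofs

For compact Kähler $X$ and trivial $W$, the formula follows from its topological counterpart and the Hodge decomposition [V, Theorem 7.31]. Without the Kähler hypothesis, the case of trivial $W$ was proved by Rao–Yang–Yang [RYY1], Stelzig [S] and Meng [M1]. Angella, Suwa, Tardini and Tomassini [ASTT] gave a Čech–Dolbeault argument under additional hypotheses, including a holomorphically contractible neighbourhood of $Z$. There are also versions with supports, due to Meng [M3], and with derived coefficients, due to Liu and Rao [LR].

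The two proofs in [RYY2], and those in [S], [M1] and [M2], rest on the same computation:
$$
\begin{gathered}
\Omega^p_X\cong R^0\pi_*\Omega^p_{\tilde X},\qquad \Omega^p_Z\cong R^0\varpi_*\Omega^p_E,\\
R^q\pi_*\Omega^p_{\tilde X}\cong\iota_*R^q\varpi_*\Omega^p_E\quad(q\ge1).
\end{gathered}\tag{2}
$$
In the algebraic setting this is due to Gros [G] and Guillén–Navarro Aznar [GN]. Stelzig's argument, the shortest I know, quotes (2) and then compares two Leray spectral sequences.

The analytic proof of (2) is written out in [RYY2, Lemma 4.1]. It uses Hartogs' theorem, the Künneth formula, Bott's vanishing theorem, Grauert's continuity theorem and the Grauert–Remmert relative vanishing theorem. These are combined with the twisted conormal sequences of $E$ in a descending induction on the twist.

### 1.3. What is new

The theorem is known, and the contribution here is the proof. We show that **the blow-up formula follows formally from the Künneth and projective bundle formulas**, with no use of (2). Both formulas are already ingredients of [RYY2] and [M1], and we include their short proofs in §3. The blow-up argument itself is §4.

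The proof needs none of the theorems of Hartogs, Bott, Grauert or Grauert–Remmert. It uses no spectral sequence, no higher direct image and no computation in the charts of a blow-up. The isomorphisms (2) become a corollary (§5).

Several ideas are borrowed. The quotient complexes of §4, and the final splitting by (1), appear in [S]. Deriving the projective bundle formula from the Künneth formula by localization follows [M1]. In motivic homotopy theory, Annala–Iwasa [AI] relate the projective bundle formula to excision for model blow-ups, and Annala–Hoyois–Iwasa [AHI, §2] reduce smooth blow-ups to such models. Our argument is in that spirit but uses no result from that theory. The step I have not seen in the Dolbeault literature is the compactification of the normal direction in Proposition 4, which replaces (2) by a dimension count.

## 2. Standard facts

Besides the description of Dolbeault cohomology by currents, which is needed to define $\phi$, we use three textbook facts.

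**(A) Fine sheaves** [V, §4.3]. Sheaves of $C^\infty$-modules on a manifold have no higher cohomology on any open set. This has two consequences.

- Taking sections over an open set preserves short exact sequences of such sheaves.
- Let $f$ be a morphism of bounded complexes whose terms are such sheaves. The differentials need only be $\mathbb C$-linear. Suppose that every point has a basis of neighbourhoods $U$ such that $f$ is a quasi-isomorphism on sections over $U$. Then $f$ is a quasi-isomorphism on global sections.

For the second statement, note that the cone of $f$ is a bounded exact complex of acyclic sheaves, so its complex of global sections is exact.

**(B) The Hodge theorem** [W2, Chapter IV, §§4–5]. Let $F$ be a compact Hermitian manifold. The space $\mathcal H$ of $\bar\partial$-harmonic forms is finite dimensional and maps isomorphically to $H(F)$. Let $P$ be the harmonic projection, $G$ the Green operator and $K=\bar\partial^*G$. Then $P$ and $K$ are continuous in the $C^\infty$ topology, and
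$$1-P=\bar\partial K+K\bar\partial .$$

**(C) Projective space** [GH, Chapter 0, §7]. The classes $1,h,\dots,h^m$, where $h=c_1(\mathcal O(1))$, form a basis of $H(\mathbb P^m)$.

Throughout, $c_1$ means the Dolbeault class of the Chern form of a Hermitian metric. It does not depend on the metric, because two Chern forms differ by $\bar\partial\partial$ of a function.

## 3. Products and projective bundles

Both lemmas in this section are well known.

**Lemma 1 (Künneth formula).** *Let $M$ and $F$ be complex manifolds, with $F$ compact. Then the exterior product $H(M)\otimes H(F)\to H(M\times F)$ is an isomorphism.*

*Proof.* In local coordinates $x$ on $M$, a form on $M\times F$ is a sum $\sum u_{IJ}(x)\wedge dx_I\wedge d\bar x_J$, where each $u_{IJ}$ is a smooth function with values in $A(F)$. Let the operators $P$ and $K$ of (B) act on the coefficients $u_{IJ}(x)$. This does not depend on the coordinates. Being linear and continuous, $P$ and $K$ preserve smoothness in $x$ and commute with derivatives in $x$ and $\bar x$.

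Write $\bar\partial=\bar\partial_M+\bar\partial_F$. Since $K$ has odd degree, it anticommutes with $\bar\partial_M$. So $1-P=\bar\partial K+K\bar\partial$ holds on $M\times F$. The inclusion of the image of the projection $P$ into $A(M\times F)$ is therefore a homotopy equivalence. That image is $A(M)\otimes\mathcal H$ with differential $\bar\partial_M\otimes1$, and its cohomology is $H(M)\otimes H(F)$. ∎

**Lemma 2 (projective bundle formula).** *Let $N$ and $W$ be holomorphic vector bundles on a complex manifold $B$, with $N$ of rank $m\geq 1$. Let $\varpi:\mathbb P(N)\to B$ be the bundle of lines in $N$, and let $h=c_1(\mathcal O_{\mathbb P(N)}(1))$. Then*
$$\bigoplus_{i=0}^{m-1}H^{p-i,q-i}(B,W)\longrightarrow H^{p,q}(\mathbb P(N),W),\qquad(\beta_i)\longmapsto\sum_i h^i\wedge\varpi^*\beta_i,$$
*is an isomorphism.*

*Proof.* Let $\theta$ be a Chern form representing $h$. For open $V\subset B$, the maps
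$$\bigoplus_{i=0}^{m-1}A^{p-i,\bullet-i}(V,W)\longrightarrow A^{p,\bullet}(\varpi^{-1}V,W),\qquad(\beta_i)\longmapsto\sum_i\theta^i\wedge\varpi^*\beta_i,$$
form a morphism of complexes of sheaves whose terms are $C^\infty_B$-modules. Suppose that $N$ and $W$ are trivial on $V$. Then $\varpi^{-1}V=V\times\mathbb P^{m-1}$, and $\mathcal O(1)$, hence also $h$, is pulled back from the second factor. By Lemma 1 and (C), the map is a quasi-isomorphism over every such $V$. Now apply (A). ∎

## 4. Proof of the theorem

### Step 1. One point of projective space

Write $\mathbb P^r=\mathbb P(\mathbb C^r\oplus\mathbb C)\supset\mathbb C^r$. The blow-up of the origin $0\in\mathbb C^r$ is the first projection
$$b:\ Y=\{(x,\ell)\in\mathbb P^r\times\mathbb P^{r-1}: x\subset\ell\oplus\mathbb C\}\longrightarrow\mathbb P^r.$$
Its exceptional divisor is $D=\{0\}\times\mathbb P^{r-1}$.

**Lemma 3.** *Restriction to $D$ induces an isomorphism*
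$$H(Y)/b^*H(\mathbb P^r)\longrightarrow H(D)/\mathbb C\cdot1 .$$

*Proof.* The map is well defined because $b$ is constant on $D$. It is surjective because the second projection $Y\to\mathbb P^{r-1}\cong D$ is a holomorphic retraction onto $D$.

The same projection identifies $Y$ with the $\mathbb P^1$-bundle $\mathbb P(\mathcal O(-1)\oplus\mathcal O)$ over $\mathbb P^{r-1}$. So $\dim H(Y)=2r$ by Lemma 2 and (C). By (1), $b^*$ is injective. The source therefore has dimension $2r-(r+1)=r-1$, which is the dimension of the target. ∎

### Step 2. Two complexes supported on the centre

For open $U\subset X$, put $\tilde U=\pi^{-1}U$ and define the complexes
$$\mathcal Q(U)=\frac{A(\tilde U,W)}{\pi^*A(U,W)},\qquad \mathcal R(U)=\frac{A(E\cap\tilde U,W)}{\varpi^*A(Z\cap U,W)} .$$
Since $\pi j=\iota\varpi$, restriction to $E$ induces a chain map $j^*:\mathcal Q\to\mathcal R$.

The pull-backs $\pi^*$ and $\varpi^*$ are injective on forms, because $\pi$ is biholomorphic over a dense open set and $\varpi$ is a surjective submersion. They are also $C^\infty_X$-linear. By the first part of (A), $\mathcal Q(U)$ and $\mathcal R(U)$ are the sections over $U$ of the corresponding quotient sheaves. Thus $\mathcal Q$ and $\mathcal R$ are bounded complexes of sheaves whose terms are $C^\infty_X$-modules. We need two properties of them.

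*Cohomology.* The maps $\pi^*$ and $\varpi^*$ are also injective on cohomology, by (1) for $U$ and Lemma 2 for $Z\cap U$. The long exact sequences of the two quotients therefore give natural identifications
$$H(\mathcal Q(U))=\frac{H(\tilde U,W)}{\pi^*H(U,W)},\qquad H(\mathcal R(U))=\frac{H(E\cap\tilde U,W)}{\varpi^*H(Z\cap U,W)} .\tag{3}$$

*Excision.* Both sheaves vanish on $X\setminus Z$. If $U$ is an open set containing $Z$, a section over $U$ glues uniquely with the zero section over $X\setminus Z$. So restriction gives isomorphisms of complexes
$$\mathcal Q(X)\cong\mathcal Q(U),\qquad\mathcal R(X)\cong\mathcal R(U)\qquad\text{whenever }Z\subset U .\tag{4}$$

Both (3) and (4) are compatible with $j^*$, and both hold for every triple $(X,Z,W)$.

### Step 3. Compactifying the normal direction

**Proposition 4.** *Restriction to $E$ induces an isomorphism*
$$j^*:\ \frac{H(\tilde X,W)}{\pi^*H(X,W)}\longrightarrow\frac{H(E,W)}{\varpi^*H(Z,W)} .$$

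*Proof.* By (3) and (A), it suffices to show that $j^*:\mathcal Q(U)\to\mathcal R(U)$ is a quasi-isomorphism for $U$ in a neighbourhood basis of each point. Away from $Z$ both complexes are zero.

A point of $Z$ has a basis of coordinate neighbourhoods $U=V\times\Delta$ on which $W$ is trivial, where $V\subset\mathbb C^{n-r}$ and $\Delta\subset\mathbb C^r$ are polydiscs about $0$ and $Z\cap U=V\times\{0\}$. Over such a $U$, our map is a direct sum of copies of the map for the trivial line bundle. So we may omit $W$.

Now regard $U$ as an open subset of a different manifold:
$$U=V\times\Delta\ \subset\ X'=V\times\mathbb P^r,\qquad Z'=V\times\{0\}.$$
The blow-up of $X'$ along $Z'$ is $\mathrm{id}\times b:V\times Y\to V\times\mathbb P^r$, with exceptional divisor $V\times D$. Let $\mathcal Q'$ and $\mathcal R'$ be its two complexes. The blow-ups of $X$ and $X'$ agree over $U$, and $U$ contains all of $Z'$. So (4), applied to $(X',Z')$, gives
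$$\mathcal Q(U)=\mathcal Q'(U)\cong\mathcal Q'(X'),\qquad\mathcal R(U)=\mathcal R'(U)\cong\mathcal R'(X').$$
By (3) for $X'$, the map $H(\mathcal Q(U))\to H(\mathcal R(U))$ is thereby identified with the restriction map
$$\frac{H(V\times Y)}{(\mathrm{id}\times b)^*H(V\times\mathbb P^r)}\longrightarrow\frac{H(V\times D)}{\mathrm{pr}_V^*H(V)} .$$
Exterior products commute with pull-backs. By Lemma 1 for the compact manifolds $Y$, $\mathbb P^r$ and $D$, this map is therefore
$$H(V)\otimes\frac{H(Y)}{b^*H(\mathbb P^r)}\longrightarrow H(V)\otimes\frac{H(D)}{\mathbb C\cdot1},$$
the identity of $H(V)$ tensored with the isomorphism of Lemma 3. ∎

The morphism $j^*$ is defined globally, and coordinates serve only to test it. This is why no holomorphic tubular neighbourhood of $Z$ is needed.

### Step 4. Conclusion

The map $\phi$ is the composite
$$
\begin{aligned}
H^{p,q}(\tilde X,W)
&\xrightarrow{\ (\pi_*,\ \mathrm{quotient})\ }H^{p,q}(X,W)\oplus\frac{H^{p,q}(\tilde X,W)}{\pi^*H^{p,q}(X,W)}\\
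&\xrightarrow{\ \mathrm{id}\oplus j^*\ }H^{p,q}(X,W)\oplus\frac{H^{p,q}(E,W)}{\varpi^*H^{p,q}(Z,W)}\\
&\xrightarrow{\ \mathrm{id}\oplus(\Pi_1,\dots,\Pi_{r-1})\ }H^{p,q}(X,W)\oplus\bigoplus_{i=1}^{r-1}H^{p-i,q-i}(Z,W).
\end{aligned}
$$
The first arrow is an isomorphism by (1). The second is an isomorphism by Proposition 4, since $j^*$ preserves bidegrees. The third is an isomorphism by Lemma 2. This proves the theorem. ∎

## 5. The earlier key lemmas as corollaries

This section is not needed for the theorem. It shows that the main intermediate results of [RYY2] follow from §4.

**Corollary 5** ([RYY2, Lemma 4.1]). *The isomorphisms (2) hold, also with coefficients in $W$, and they are induced by pull-back of forms.*

*Proof.* Apply the theorem and Lemma 2 with $q=0$ to open subsets of $X$ and $Z$. Together with (1), this gives the first two isomorphisms.

Let $q\ge1$. Off $Z$, both sides of the third isomorphism vanish. For $U=V\times\Delta$ as above, the Dolbeault lemma on polydiscs gives $H^{p,q}(U,W)=H^{p,q}(Z\cap U,W)=0$. Proposition 4 for $U$ then says that $j^*:H^{p,q}(\tilde U,W)\to H^{p,q}(E\cap\tilde U,W)$ is bijective. Passing to the limit over $U$ gives the third isomorphism on stalks. ∎

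**Corollary 6** (the Dolbeault form of [RYY2, Lemma 4.5]). *Let $L\subset A(X,W)$ and $\tilde L\subset A(\tilde X,W)$ be the complexes of forms whose pull-backs to $Z$ and to $E$, respectively, vanish. Then $\pi^*:L\to\tilde L$ is a quasi-isomorphism.*

*Proof.* Smooth forms extend from closed submanifolds, by a partition of unity. The snake lemma therefore gives an exact sequence
$$0\to\tilde L/\pi^*L\to\mathcal Q(X)\xrightarrow{\,j^*\,}\mathcal R(X)\to0 .$$
By (3) and Proposition 4, $\tilde L/\pi^*L$ is acyclic. Since $\pi^*$ is injective on forms, the claim follows. ∎
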